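# Jantzen filtrations of Soergel cell modules along dominant arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryom-Hansen computed the determinant of the bilinear form on the cell modules of the diagrammatic Hecke category and deduced a Jantzen sum formula. In characteristic zero, and for every Coxeter group, we diagonalize this form over $\mathbb R[[z]]$ along every formal arc in the closed dominant cone. The arc may be tangent to the walls to arbitrary orders, or lie inside them. We obtain all elementary divisors, describe the Jantzen filtration explicitly, prove that its layers are semisimple, and compute their graded multiplicities. One consequence is the local hard Lefschetz theorem, with the Hodge–Riemann relations, for the anti-spherical category of any Coxeter system.

## 1. Introduction

### 1.1 Setting

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\mathfrak h^*$ have basis $\{\alpha_s\}$, with $\langle\alpha_s,\alpha_r^\vee\rangle=-2\cos(\pi/m_{sr})$. Put $R=\mathbb R[\alpha_s:s\in S]$, with $\deg\alpha_s=2$. Let $\mathcal D$ be the diagrammatic Hecke category [EW1], with indecomposable objects $B_x$.

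The *cell module* $\Delta_y(X)$ is $\operatorname{Hom}(B_y,X)$ modulo lower terms. It is a graded free $R$-module with a symmetric form $\langle\,,\rangle$. The graded rank of $\Delta_y(B_x)$ is the Kazhdan–Lusztig polynomial $h_{y,x}(v)$, normalized so that $h_{y,x}\in v\mathbb Z[v]$ for $y<x$.

The functor $\bar\Delta_y=\Delta_y/R_+\Delta_y$ is a graded module over $\mathcal D$. Evaluated on reduced words for the elements of a finite Bruhat ideal $\pi$, it gives the module $\Delta_{\pi,\mathbb R}(y)$ of [RH]. We write $L(x)$ for the simple head of $\bar\Delta_x$.

Let $O=\mathbb R[[z]]$, with valuation $\nu$, ordered by the sign of the lowest coefficient. A *dominant arc* is an $\mathbb R$-algebra map $\gamma:R\to O$ with all $\gamma(\alpha_s)\ge0$. It is *regular* if all $\gamma(\alpha_s)>0$. Put
$$n_s=\nu(\gamma(\alpha_s))\in\mathbb N\cup\{\infty\},\qquad \Lambda_y(X)=\Delta_y(X)\otimes_\gamma O .$$
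If all $n_s\ge1$, then $\Lambda_y/z\Lambda_y=\bar\Delta_y$. In that case the *Jantzen filtration* $J^i\subset\bar\Delta_y$ is the image of $\{f\in\Lambda_y:\langle f,\Lambda_y\rangle\subset z^iO\}$.

### 1.2 Previous results

* Ryom-Hansen [RH] used Jucys–Murphy elements to diagonalize the form over the fraction field of $R$. He obtained its determinant, and a formula for the sum $\sum_{i>0}[J^i]$. He noted that the filtration depends on the valuation, and asked for an anti-spherical generalization.
* Hernández Caro and Ryom-Hansen [HR] gave an integral graded diagonalization and a graded sum formula in type $\tilde A_1$.
* For general $W$ the strongest result I know is Williamson's local hard Lefschetz theorem, with its Hodge–Riemann relations [Wi]. It concerns lines through the *open* dominant cone, so all $n_s=1$. It says that the Jantzen filtration is then the grading filtration. For Weyl groups this corresponds to the theorem of Beilinson and Bernstein [BB].
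* Geometric methods give related results for linear deformations of parabolic Verma modules in affine type $A$ [Sh], and of induced modules for graded Hecke algebras and $p$-adic $GL_n$ [Ci, Dr].
* The matrices $Q_k$ below are transition matrices between the hybrid bases of Grojnowski and Haiman [GH]. They factor the Kazhdan–Lusztig matrix [BMS], and Xie and Zhou proved their positivity for all $W$ [XZ].

### 1.3 New results

For $I\subset S$, let $H_I(v)$ be the unitriangular $W\times W$ matrix whose $(y,x)$ entry is $h_{y,x}(v)$ if $x\in W_Iy$, and $0$ otherwise. Given $\gamma$, put
$$S_k=\{s:n_s\ge k\},\qquad Q_k=H_{S_{k+1}}^{-1}H_{S_k},$$
$$\Pi^\gamma(v,t)=\cdots Q_2(vt^2)\,Q_1(vt)\,Q_0(v).$$
Almost all factors are the identity.

Let $F_d\subset\Lambda_y(X)$ be the $O$-span of the homogeneous elements of $\Delta_y(X)$ of degree at most $d$. A basis is *adapted* if its elements $b$ carry degrees $d(b)$ such that those with $d(b)\le d$ span $F_d$, for every $d$.

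**Theorem A.** *For every dominant arc $\gamma$ and all $x,y\in W$, the module $\Lambda_y(B_x)$ has an orthogonal adapted $O$-basis with the following properties. Each $\langle b,b\rangle$ is zero or has sign $(-1)^{(\ell(x)-\ell(y)-d(b))/2}$, and*
$$\sum_{\langle b,b\rangle\ne0}v^{d(b)}\,t^{\nu\langle b,b\rangle}=\Pi^\gamma_{y,x}(v,t).$$

An *ascending path* from $y$ to $x$ is a composite of degree-one morphisms $B_{w_0}\to\dots\to B_{w_d}$ with $y=w_0<\dots<w_d=x$. Its *weight* is $\sum_{j=1}^d\kappa(y,w_j)$, where
$$\kappa(y,w)=\max\{k\in\mathbb N\cup\{\infty\}:w\in W_{S_k}y\}.$$

**Theorem B.** *Let $\gamma$ be a dominant arc with all $n_s\ge1$.*

1. *The subspace $J^i(B_x)\subset\bar\Delta_y(B_x)$ is spanned by the ascending paths of weight at least $i$. In particular the Jantzen filtration is graded and depends only on the orders $n_s$.*
2. *Every layer $J^i/J^{i+1}$ is semisimple.*
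3. *The multiplicity of $L(x)$ in degree $d$ of $J^i/J^{i+1}$ is the coefficient of $v^dt^i$ in $\Pi^\gamma_{y,x}$.*

**Corollary C (Smith normal form).** *Let $\underline w$ be any word, and let $a_x$ be the total multiplicity of the shifts of $B_x$ in $\underline w$. Specialize the light leaves Gram matrix of $\Delta_y(\underline w)$ along a dominant arc $\gamma$. The number of elementary divisors equal to $z^i$ is the coefficient of $t^i$ in $\sum_xa_x\Pi^\gamma_{y,x}(1,t)$.*

The determinant formula of [RH] gives only the sum of these exponents.

**Corollary D (anti-spherical category).** *Let $I\subset S$, let $x,y$ be minimal in their cosets in $W_I\backslash W$, and let $\gamma$ be a dominant arc with $S_\infty=I$. The anti-spherical cell module of $B_x$ at $y$, specialized along $\gamma$, is $\Lambda_y(B_x)/\mathrm{rad}$.*

*If $n_s=1$ for all $s\notin I$, it has an orthogonal adapted basis with*
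$$\langle b,b\rangle=(-1)^{(\ell(x)-\ell(y)-d(b))/2}z^{d(b)}.$$
*The Jantzen filtration is then the grading filtration, and the multiplicities in its layers are the coefficients of the anti-spherical Kazhdan–Lusztig polynomials $n_{y,x}$.*

When all $n_s=1$, Theorem A is Williamson's theorem. To my knowledge, the results for unequal finite orders are new even for symmetric groups, and the results on the walls are new for general Coxeter groups. Everything here is in characteristic zero; I make no claim about the $p$-adic filtration of [RH].

**Example.** In type $A_3$ take $x=s_2s_1s_3s_2$ and $y=s_2$. The two light leaves have degrees $1$ and $3$. With $\theta=\alpha_1+\alpha_2+\alpha_3$, their Gram matrix and its diagonalization are
$$\begin{pmatrix}-\theta&\alpha_1\alpha_3\\ \alpha_1\alpha_3&\alpha_1\alpha_2\alpha_3\end{pmatrix}\sim\operatorname{diag}\Big(-\theta,\ \frac{\alpha_1\alpha_3(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)}{\theta}\Big).$$
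Orders $(1,1,1)$ give $\Pi_{y,x}=vt+v^3t^3$. Orders $(1,2,3)$ give $\Pi_{y,x}=vt+v^3t^6$. The non-dominant arc $(z,-2z,z)$ has elementary divisors $z^2,z^2$, so dominance cannot be dropped.

**Method.** Along a regular arc the cell modules carry positive definite Hodge norms (§3). The main point is a bound on the operator norms of morphisms as the arc approaches a wall (§4). This bound yields a limit on the wall, which we decompose (§5). An induction on $|S|$ finishes the proof (§§6–7).

## 2. Standard facts

$\operatorname{Hom}$ includes morphisms of all degrees, and $a\mapsto a^*$ is the vertical flip of diagrams. An *object of length $n$* is the image of a self-adjoint degree-zero idempotent in a finite sum of words of length $n$. The flip is defined on morphisms between such objects. Let $\mathcal I_y$ be the ideal generated by the identities of the $B_w$ with $w\not\ge y$.

**(F1) Cellularity** [EW1, §6]. For a reduced word $\underline y$ we have $\operatorname{End}(\underline y)/\mathcal I_y=R$. Put $\Delta_y(X)=\operatorname{Hom}(\underline y,X)/\mathcal I_y$, with form defined by $f^*g\equiv\langle f,g\rangle$. This is independent of the reduced word, and one may use $B_y$ instead of $\underline y$. Moreover:

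* $\langle af,g\rangle=\langle f,a^*g\rangle$, and right multiplication by $r\in R$ acts on $\Delta_y$ as $y(r)$.
* If $X$ has length $n$, then $\Delta_y(X)$ is free and lives in degrees congruent to $n-\ell(y)$ modulo $2$. For a word, the light leaves are a basis.
* Let $w$ run through $W$, and let $f,g$ run through homogeneous lifts of bases of $\Delta_w(X),\Delta_w(X')$. The maps $gf^*$ are an $R$-basis of $\operatorname{Hom}(X,X')$.

**(F2) Soergel's conjecture** [EW2]. The classes $[B_x]$ form the Kazhdan–Lusztig basis. Hence $\operatorname{Hom}(B_x,B_w)$ lives in degrees $\ge0$, with degree-zero part $\delta_{xw}\mathbb R$.

If $ws<w$, then $B_wB_s\cong B_w(1)\oplus B_w(-1)$. If $ws>w$, then $B_wB_s$ is the sum of $B_{ws}$ and unshifted objects $B_u$ with $u<w$. The degree-zero projector onto $B_{ws}$ is unique, hence self-adjoint. In this way we realize each $B_x$ recursively as an object of length $\ell(x)$.

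**(F3) Base change.** By the double leaves basis, enlarging the realization extends scalars on morphism spaces. So does passing from $(W_I,I)$ to $(W,S)$. In particular (F2), proved for Soergel's realization, holds for ours. Also, for $w\in W_I$, the cell modules of $B_w$ and their forms are extended from $(W_I,I)$.

We will use the enlarged realization $\tilde{\mathfrak h}^*=\mathfrak h^*\oplus\bigoplus_s\mathbb R\varpi_s$, where $\langle\varpi_s,\alpha_r^\vee\rangle=\delta_{sr}$. Put $\rho=\sum\varpi_s$. If $w<s_\alpha w$ with $\alpha>0$, then $w\rho-s_\alpha w\rho$ is a positive multiple of $\alpha$. Summing along a Bruhat chain gives the following.

**(F4)** For $y\le x$, the vector $y\rho-x\rho$ is a nonnegative combination of simple roots. It involves only the $\alpha_s$ with $s\in I$ if and only if $x\in W_Iy$. In that case the whole interval $[y,x]$ lies in $W_Iy$.

## 3. Hodge norms

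In §§3–5, $\gamma$ is a regular dominant arc. Let $K\supset O$ be the real closed field of real Puiseux series. The spectral theorem holds over $K$, so operator norms and singular vectors exist. Put $V_y(X)=\Lambda_y(X)\otimes_OK$. It is filtered by the $F_d$, and $\operatorname{gr}V_y(X)=\bar\Delta_y(X)\otimes_{\mathbb R} K$.

Proposition 4 below is Williamson's theorem [Wi] over $K$. We give a short proof, since we need the operators that occur in it.

Call an object $X$ of length $n$ *Hodge* if, for every $y$, there is an orthogonal decomposition $V_y(X)=\bigoplus_dP_d$ such that $F_d=\bigoplus_{e\le d}P_e$ and the form on $P_d$ is definite of sign $(-1)^{(n-\ell(y)-d)/2}$.

Necessarily $P_d=F_d\cap F_{d-1}^\perp\cong\operatorname{gr}_d$, so this property passes to filtered orthogonal summands. Correcting the sign on each $P_d$ gives a positive definite inner product $(\,,)$. We write $|\cdot|$ for its norm, $\|\cdot\|$ for operator norms, and $\dagger$ for adjoints.

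Call $X$ of length $n$ *pure* if there are degree-zero maps $i_j:B_{w_j}\to X$ with
$$i_j^*i_k=\delta_{jk}\varepsilon_j,\qquad\sum_j\varepsilon_ji_ji_j^*=1,\qquad\varepsilon_j=(-1)^{(n-\ell(w_j))/2}.$$
If $X$ is pure and the $B_{w_j}$ are Hodge, then $X$ is Hodge. The $i_j$ then identify $V_y(X)$ with $\bigoplus V_y(B_{w_j})$, isometrically for $(\,,)$.

Conversely, a Hodge object isomorphic to a sum of unshifted $B_w$ is pure. To see this, take orthonormal bases of the definite spaces $\operatorname{Hom}^0(B_w,X)=\Delta_w(X)^0$.

**Lemma 1.** *Let $a:X\to X'$ have degree one, where $X,X'$ are Hodge of lengths $n,n'$ of opposite parity. Then $a=a_++a_-$ with $a_\pm P_d\subset P_{d\pm1}$ and $a_+=\operatorname{gr}a$. With $\varepsilon=(-1)^{(n'-n+1)/2}$, we have*
$$a_-=\varepsilon\,((a^*)_+)^\dagger,\qquad (f,a^*af)=\varepsilon\,(|a_-f|^2-|a_+f|^2)\quad(f\in P_d).$$

*Proof.* Both $a$ and $a^*$ raise the filtration by at most one. So $aP_d$ lies in $F_{d+1}$ and is orthogonal to $F_{d-2}$. By parity it lies in $P_{d-1}\oplus P_{d+1}$. The formulas follow from $\langle af,g\rangle=\langle f,a^*g\rangle$ by inserting the signs. ∎

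Let $\eta:\emptyset\to B_s$ be the dot. For $y<ys$ write $\beta$ for the positive root $y\alpha_s$, and also for its image under $\gamma$. The next lemma combines the branching rule of [Pl, RH] with the idea of Williamson's $\mathbb P^1$-sheaves.

**Lemma 2.** *For $y<ys$, the rule $g\mapsto g\circ(1_{\underline y}\otimes\eta)$ defines a degree-one map $\varphi:\bar\Delta_{ys}(X)\to\bar\Delta_y(X)$, natural in $X$.*

*Fix $s$. Suppose that $X$ is Hodge and that $\|\varphi\|^2<\beta$ on $X$ for all $y<ys$. Then $XB_s$ is Hodge, and $\|\varphi\|^2\le\beta$ on $XB_s$ for all $y<ys$.*

*Proof.* Let $m:B_sB_s\to B_s$ be the trivalent vertex. For $f\in\Delta_y(X)$ and $\xi\in\Delta_y(XB_s)$ put
$$\iota f=(1\otimes\eta)f,\qquad p\xi=(1\otimes\eta^*)\xi,$$
$$q\xi=(1\otimes\mathrm{cap})(\xi\otimes1),\qquad\tau\xi=(1\otimes m)(\xi\otimes1).$$
These maps have degrees $1,1,0,-1$. By the lifting property of the Bruhat order, $-\otimes B_s$ preserves $\mathcal I_y$. So $q$ and $\tau$ are well defined, with values in $\Delta_{ys}(X)$ and $\Delta_{ys}(XB_s)$.

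On light leaves, $\iota$ appends the symbol $U0$. The map $q$ kills leaves ending in $U0$ and deletes a final $D1$. The map $\tau$ changes a final $U0$ to $U1$ and a final $D1$ to $D0$. Hence $\tau$ is an isomorphism, and
$$0\to\Delta_y(X)\xrightarrow{\iota}\Delta_y(XB_s)\xrightarrow{q}\Delta_{ys}(X)\to0\tag{1}$$
is exact. By naturality these statements pass from words to their summands. Since $p\iota=\beta\in R_+$, the map $p$ induces $\varphi$, with $\varphi\bar q=\bar p$. On $XB_s$ we have $\varphi\bar\tau=1$.

Modulo $\mathcal I_y$, the algebra $\operatorname{End}(\underline ys)$ is spanned by $1$ and the Jucys–Murphy element $1\otimes\eta\eta^*$. Choose representatives of $\xi,\xi'$ and write $(q\xi)^*(q\xi')\equiv r_0+r_1(1\otimes\eta\eta^*)$. The one-colour relations give
$$\langle q\xi,q\xi'\rangle=r_0,\qquad\langle p\xi,p\xi'\rangle=r_0\beta+r_1\beta^2,$$
$$\langle\xi,\xi'\rangle=r_1\beta,\qquad\langle\tau\xi,\tau\xi'\rangle=r_1.$$
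Therefore
$$\langle\xi,\xi'\rangle=\beta^{-1}\langle p\xi,p\xi'\rangle-\langle q\xi,q\xi'\rangle=\beta\langle\tau\xi,\tau\xi'\rangle.\tag{2}$$

The map $(p,q)$ identifies $V_y(XB_s)$ with $V_y(X)\oplus V_{ys}(X)$. It identifies $F_d$ with
$$\{(f,g)\in F_{d+1}\oplus F_d:\ \operatorname{gr}_{d+1}f=\varphi(\operatorname{gr}_dg)\}.$$
Indeed, $F_d$ maps into this space, and the dimensions agree by (1).

Put $N_d=P_{d+1}(V_y(X))\oplus P_d(V_{ys}(X))$, and let $\Gamma_d\subset N_d$ be the graph of $\varphi$. Then $F_d=\Gamma_d\oplus\bigoplus_{e\le d-2}N_e$. By (2), the $N_d$ are mutually orthogonal. If $X$ has length $n$, the quadratic form on $N_d$ is
$$\varepsilon_d\,(|g|^2-\beta^{-1}|f|^2),\qquad\varepsilon_d=(-1)^{(n+1-\ell(y)-d)/2}.$$
Since $\|\varphi\|^2<\beta$, the graph $\Gamma_d$ is a maximal $\varepsilon_d$-definite subspace of $N_d$. Its orthogonal complement $\Gamma_d'$ in $N_d$ is therefore $(-\varepsilon_d)$-definite. The spaces $\Gamma_d\oplus\Gamma'_{d-2}$ give the required decomposition of $V_y(XB_s)$.

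By (2), $\tau$ transports this to the required decomposition of $V_{ys}(XB_s)$. Finally $|\varphi\tau\xi|^2=|\xi|^2=\beta|\tau\xi|^2$. ∎

The next lemma is a version of the factorization of the Lefschetz operator in [EW2].

**Lemma 3.** *Suppose $B_wB_s$ is pure whenever $w<ws\le x$. Let $\lambda\in\tilde{\mathfrak h}^*$ satisfy $\langle\lambda,\alpha^\vee\rangle>0$ for all roots $\alpha>0$ with $x\alpha<0$.*

*Then there is a pure object $X'$ of length $\ell(x)-1$, whose summands $B_w$ have $w<x$, and a degree-one map $D:B_x\to X'$ such that $D^*D$ acts on each $\Delta_y(B_x)$ as $y\lambda-x\lambda$.*

*Proof.* We construct $D$ over $R$ so that, in the enlarged realization,
$$D^*D=(\text{right multiplication by }\lambda)-(\text{left multiplication by }x\lambda).\tag{3}$$
For $x=1$ take $X'=0$.

Otherwise write $x=ws>w$. Then $k=\langle\lambda,\alpha_s^\vee\rangle>0$, and $s\lambda$ satisfies the hypothesis for $w$. Let $D'':B_w\to X''$ be the map for $(w,s\lambda)$. Choose $i:B_x\to B_wB_s$ of degree zero with $i^*i=1$. On $B_s$, right multiplication by $\lambda$ equals left multiplication by $s\lambda$ plus $k\eta\eta^*$. Hence the map
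$$\big((D''\otimes1)i,\ \sqrt k\,(1\otimes\eta^*)i\big):B_x\to X''B_s\oplus B_w$$
satisfies (3).

Decompose $X''$ by purity. A summand $B_u$ with $us>u$ gives a pure summand of $X''B_s$, whose indices are at most $us<x$.

A summand with $us<u$ contributes $\pm a^*a$ to (3), where $a:B_x\to B_uB_s$ has degree one. By (F2) we can write $a=j_1a_0+j_{-1}a_2$, with $j_{\pm1}:B_u\to B_uB_s$ and $a_0,a_2:B_x\to B_u$ of the indicated degrees. Again by (F2), $a_0=0$ and $j_{-1}^*j_{-1}=0$. So $a^*a=0$, and we may delete these summands. ∎

If $B_x$ and $X'$ are Hodge, put $E=(D^*)_+$. Lemma 1 gives, for $f\in P_d\subset V_y(B_x)$,
$$\gamma(y\lambda-x\lambda)\,|f|^2=|E^\dagger f|^2-|D_+f|^2.\tag{4}$$

**Proposition 4.** *Every $B_x$ is Hodge, and $B_xB_s$ is pure if $xs>x$.*

*Proof.* We show by induction on $\ell(x)$ that $B_x$ is Hodge, and that $\|\varphi\|^2\le\beta$ on $B_x$ for all $s$ and all $y<ys$, strictly if $xs>x$. Purity then follows from Lemma 2 and (F2). The case $x=1$ is clear.

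By Lemma 2, $B_wB_s$ is Hodge and pure when $ws>w$ and $\ell(w)<\ell(x)$. Hence $B_x$ is Hodge and Lemma 3 applies to $x$. If $xs<x$, then $B_x$ is an orthogonal summand of $B_{xs}B_s$, and Lemma 2 gives the bound.

Let $xs>x$, and apply Lemma 3 with $\lambda=s\rho$. Put $c_y=\gamma(y\lambda-x\lambda)$, so that $c_{ys}=c_y+\beta$. Write $\varphi'$ for the map $\varphi$ on $X'$. By induction $\|\varphi'\|^2\le\beta$.

Suppose that $\sigma=\|\varphi\|$ satisfies $\sigma^2\ge\beta$. Choose unit vectors $g\in P_d(V_{ys}(B_x))$ and $f\in P_{d+1}(V_y(B_x))$ with $\varphi g=\sigma f$ and $\varphi^\dagger f=\sigma g$. Naturality gives $D_+\varphi=\varphi'D_+$ and $\varphi E=E\varphi'$. Hence
$$\sigma D_+f=\varphi'D_+g,\qquad\sigma E^\dagger g=\varphi'^\dagger E^\dagger f.$$
So $|D_+f|\le|D_+g|$ and $|E^\dagger g|\le|E^\dagger f|$. By (4), $c_y\ge c_{ys}$. This is a contradiction. ∎

From now on, $D:B_x\to X'$ denotes the map of Lemma 3 for $\lambda=\rho$. For $y\le x$ put $c(y,x)=\gamma(y\rho-x\rho)$. By (F4),
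$$\nu(c(y,x))=\kappa(y,x),\qquad0\le c(y,w)\le c(y,x)\quad(y\le w\le x).\tag{5}$$

**Corollary 5.**

1. *$\Delta_y(B_x)$ is spanned over $R$ by ascending paths.*
2. *If $w<x$, every degree-one map $B_w\to B_x$ is $D^*j$ for some $j$ of degree zero.*
3. *$\operatorname{Hom}(B_x,B_{x'})$ is spanned over $R$ by maps $gf^*$, where $f,g$ are ascending paths from a common element to $x,x'$.*

*Proof.* For $y<x$ we have $c(y,x)>0$, so $E^\dagger$ is injective by (4). Hence $E=\operatorname{gr}D^*$ is surjective. By Nakayama's lemma, $\Delta_y(B_x)=D^*\Delta_y(X')$.

Part 1 follows by induction on $x$. Part 2 follows because, by (F1) and (F2), lower terms in $\operatorname{Hom}(B_w,B_x)$ have degree at least two. Part 3 follows from part 1 and (F1). ∎

## 4. The norm estimate

For $a,c\in K$, write $a\preccurlyeq c$ if $|a|\le C|c|$ for some real constant $C$. Equivalently, $\nu(a)\ge\nu(c)$.

**Proposition 6.** *Let $y,w,w'\le x$, and let $a:B_w\to B_{w'}$ have degree one. Then $\|a\|^2\preccurlyeq c(y,x)$ on $V_y$.*

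*Proof.* Fix $y$ and use induction on $x$. Put $c=c(y,x)$. A nonzero degree-one map joins distinct comparable elements, and it acts as zero unless both are $\ge y$. This settles $x=y$. For $x>y$, by (5) and Corollary 5(2), it suffices to bound $D$ and $D^*$.

*Step 1: $\|DD^*\|\preccurlyeq c$.* Identify $V_y(X')$ with $\bigoplus_jV_y(B_{w_j})$. Then $DD^*$ is the matrix of degree-two maps $\theta_{jk}=\varepsilon_ji_j^*DD^*i_k$. By Corollary 5(3),
$$\theta_{jk}=\mu_{jk}\cdot1+\theta'_{jk}.$$
Here $\mu_{jk}\in\mathfrak h^*$ vanishes unless $w_j=w_k$. The term $\theta'_{jk}$ is a real combination of composites of two degree-one maps between objects $B_u$ with $u<x$.

If $w_j=w_k$, then $\theta_{jk}^*=\theta_{kj}$, and $\mu_{jk}$ is the class of $\theta_{jk}$ modulo lower terms. Hence $\mu_{jk}=\mu_{kj}$.

Thus $DD^*=A+A'$, where $A=(\gamma(\mu_{jk}))$ is self-adjoint for $(\,,)$, and $\|A'\|\preccurlyeq c$ by induction. Since $D^*D=c$, we have $(A+A')^2=c(A+A')$. Therefore
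$$\|A\|^2=\|A^2\|\le(2\|A'\|+c)\|A\|+\|A'\|^2+c\|A'\|.$$
This forces $\|A\|\preccurlyeq c$, which proves Step 1.

*Step 2: from $DD^*$ to $D$.* The operator $D^*$ is the adjoint for an indefinite form, so a further argument is needed. Let $t_d$ be the larger of the squared norms of $D_+$ and $(D^*)_+$ on the respective spaces $P_d$. Then $t_d=0$ for $d<0$.

By the first formula of Lemma 1, $D_-$ and $(D^*)_-$ have squared norm at most $t_{d-1}$ on $P_d$. The second formula, applied to $D$ and to $D^*$, now gives
$$t_d\le t_{d-1}+\max(\|D^*D\|,\|DD^*\|).$$
So $t_d\preccurlyeq c$ for every $d$. Only finitely many degrees occur, so $\|D\|^2\preccurlyeq c$ and $\|D^*\|^2\preccurlyeq c$. ∎

## 5. The limit on a wall

Let $\gamma_0:R\to\mathbb R$ be the reduction of $\gamma$ modulo $z$. Put $I=S_1=\{s:\gamma_0(\alpha_s)=0\}$. Let $M_w(B_x)$ be the quotient of $\Delta_w(B_x)\otimes_{\gamma_0}\mathbb R$ by the radical of its form, with the quotient filtration.

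For pure $X$ define the real vector space
$$V_y^\infty(X)=\{f\in V_y(X):\nu|f|\ge0\}\big/\{f:\nu|f|>0\}.$$
Orthonormal bases of the $P_d$ show that it inherits the decomposition $\bigoplus P_d$ and both forms, with the same dimensions and signs. In particular $\langle\,,\rangle$ is nondegenerate on it. By Proposition 6 and Corollary 5(3), every morphism between pure objects acts on $V_y^\infty$. The ring $R$ acts through $\gamma_0$.

Put $C_y=\{w\in W_Iy:w\ge y\}$.

**Proposition 7.** *The rule $a\otimes f\mapsto af$ is an isomorphism of filtered spaces with forms*
$$\bigoplus_{w\in C_y}M_w(B_x)\otimes V_y^\infty(B_w)\xrightarrow{\ \sim\ }V_y^\infty(B_x).$$

*Proof.* For $w\in C_y$ we have $\nu(c(y,w))>0$. By Proposition 6, any ascending path of positive length ending at $w$ acts as zero on $V_y^\infty$, and so does its flip.

Corollary 5(3) now has two consequences. First, lower terms in $\operatorname{Hom}(B_w,B_x)$ act as zero. Second, for $w,w'\in C_y$, $a:B_w\to B_x$ and $a':B_{w'}\to B_x$,
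$$a^*a'\ \text{ acts on }V_y^\infty\text{ as }\ \begin{cases}\gamma_0\langle a,a'\rangle&\text{if }w=w',\\0&\text{otherwise.}\end{cases}\tag{6}$$
So we have a filtered, form-preserving map
$$\psi:\bigoplus_{w\in C_y}\big(\Delta_w(B_x)\otimes_{\gamma_0}\mathbb R\big)\otimes V_y^\infty(B_w)\to V_y^\infty(B_x),$$
natural in $B_x$.

We show by induction on $x\ge y$ that $\psi$ maps each $F_d$ onto $F_d$. If $x\in C_y$, take $w=x$ and $a=1$. Otherwise $c(y,x)$ is a unit of $O$. Then (4) shows that $E^\dagger$ is injective on $V_y^\infty(B_x)$, so $E$ is surjective in the limit. Hence
$$F_dV_y^\infty(B_x)=D^*F_{d-1}V_y^\infty(X'),$$
and the induction hypothesis applies to the summands of $X'$.

Thus $\psi$ is a form-preserving surjection onto a nondegenerate space. Its kernel is therefore the radical of its source, which proves the proposition. ∎

The summand $w=y$ exhibits $M_y(B_x)$ as a filtered orthogonal summand of $V_y^\infty(B_x)$. This holds for every $y$. So each $M_w(B_x)$ has an orthogonal adapted basis $(a_{w,j})_j$, of degrees $e_{w,j}$, with self-pairings
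$$\varepsilon_{w,j}=(-1)^{(\ell(x)-\ell(w)-e_{w,j})/2}.$$
Graded dimensions in Proposition 7 give $h_{y,x}=\sum_{w\in C_y}h_{y,w}\sum_jv^{e_{w,j}}$ for all $y$. That is,
$$\sum_jv^{e_{w,j}}=(H_I^{-1}H_S)_{w,x}.\tag{7}$$

By Corollary 5(1), we can lift $a_{w,j}$ to a real combination of ascending paths from $w$ to $x$ of length at most $e_{w,j}$. Put
$$U=\bigoplus_{w\in C_y,\,j}\Lambda_y(B_w).$$
Give $U$ the direct sum form, and give $U\otimes K$ the direct sum Hodge norm. Raise the filtration degrees of the $(w,j)$ summand by $e_{w,j}$. Let $\varepsilon$ act on this summand by $\varepsilon_{w,j}$. Define
$$\Psi=(a_{w,j}):U\to\Lambda_y(B_x),\qquad T=\Psi^*\Psi\in\operatorname{End}_O(U).$$

**Corollary 8.** *We have $\nu\|T-\varepsilon\|>0$, and $\Psi$ is an isomorphism of filtered $O$-modules.*

*Proof.* The first claim is (6). It implies that $\det T$ is a unit of $O$. So $T^{-1}\Psi^*$ is a left inverse of $\Psi$ over $O$. Hence $\Psi(F_dU)$ is a direct summand of $\Lambda_y(B_x)$ contained in $F_d$. By (7) it has the same rank as $F_d$, so the two are equal. ∎

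## 6. Proof of Theorem A

**Step 1: scaling.** Suppose $\gamma(\alpha_s)=z\gamma'(\alpha_s)$ for all $s$, and that the theorem holds for $\gamma'$. Take a homogeneous basis of $\Delta_y(B_x)$, of degrees $d_i$. The Gram matrices satisfy $G=ZG'Z$, where $Z=\operatorname{diag}(z^{d_i/2})$.

Let $Y'\in GL(O)$ be the change to an orthogonal adapted basis for $\gamma'$, so that $Y'_{ij}=0$ for $d_i>d_j$. Put $Y=Z^{-1}Y'Z$. Its entries $z^{(d_j-d_i)/2}Y'_{ij}$ lie in $O$, and $\det Y=\det Y'$.

So $Y$ gives an orthogonal adapted basis for $\gamma$, in which each $\langle b,b\rangle$ has been multiplied by $z^{d(b)}$. Since $\Pi^\gamma(v,t)=\Pi^{\gamma'}(vt,t)$, the theorem holds for $\gamma$. Note also that each new basis vector $b$ reduces modulo $z$ to a *homogeneous* vector of degree $d(b)$.

**Step 2: cosets.** Let $I\subset S$, let $u,w\in W_I$, and let $y'$ be minimal in $W_Iy'$. It is standard that $h_{uy',wy'}=h_{u,w}$ [Lu, Ch. 9]. We claim that
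$$\Delta_{uy'}(B_{wy'})\cong\Delta_u(B_w)\tag{8}$$
as graded modules with forms.

Let $\underline y'$ be a reduced word for $y'$, and let $X$ be a word in $I$. By minimality of $y'$, a subexpression of $X\underline y'$ with product $uy'$ uses every letter of $\underline y'$. So $f\mapsto f\otimes1$ is a bijection on light leaves. It gives an isometry $\Delta_u(X)\cong\Delta_{uy'}(X\underline y')$, natural in $X$.

By naturality we may take $X=B_w$. Repeated use of Proposition 4 shows that $B_{wy'}$ is an orthogonal summand of $B_w\underline y'$. The cell modules of these two objects at $uy'$ have equal ranks, which proves (8).

**Step 3: regular arcs.** We use induction on $|S|$, the case $S=\emptyset$ being trivial. By Step 1 we may assume that some $n_s=0$. Then $I=S_1\ne S$.

Write $\Pi^\gamma=\Pi'Q_0(v)$. The matrix $\Pi'$ is block diagonal for the cosets in $W_I\backslash W$. Each block is the matrix $\Pi$ of the restricted arc for $(W_I,I)$.

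By (8), (F3) and induction, each $\Lambda_y(B_w)$ with $w\in C_y$ has an orthogonal adapted basis. Its self-pairings are nonzero and have the required signs, and its generating function is $\Pi'_{y,w}$. Together these bases give a basis $b_1,\dots,b_r$ of the module $U$ of §5. Order it by increasing degree in $U$.

We now regard $T$ as a matrix over $O$ in this basis. Each $b_i$ lies in one Hodge component of its summand, so the vectors $b_i/|b_i|$ are orthonormal for $(\,,)$. By Corollary 8, in that orthonormal basis the entries of $T-\varepsilon$ have positive valuation.

Principal minors are unchanged by diagonal conjugation. Hence every principal minor of $T$ is congruent modulo $z$ to the corresponding minor of $\varepsilon$, and so is a unit. Gaussian elimination therefore gives
$$T=Y_-\,\delta\,Y_+$$
over $O$. Here $Y_-$ is lower unitriangular, $Y_+$ is upper unitriangular, and $\delta$ is diagonal with $\delta\equiv\varepsilon\pmod z$.

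By Corollary 8, $(\Psi b_i)$ is an adapted basis of $\Lambda_y(B_x)$. Put $N=\operatorname{diag}(\langle b_i,b_i\rangle)$. The Gram matrix of $(\Psi b_i)$ is
$$NT=(NY_-N^{-1})(N\delta)Y_+ .$$
This matrix is symmetric, so uniqueness of the triangular factorization gives $NY_-N^{-1}=Y_+^{\mathsf T}$. Changing basis by $Y_+^{-1}$ yields an adapted $O$-basis with diagonal Gram matrix $N\delta$.

Consider a vector of degree $d$ in $\Lambda_y(B_w)$, placed in the summand $(w,j)$. It yields a vector of degree $d+e_{w,j}$. The valuation of its self-pairing is unchanged, and the sign becomes
$$(-1)^{(\ell(w)-\ell(y)-d)/2}\,\varepsilon_{w,j}=(-1)^{(\ell(x)-\ell(y)-d-e_{w,j})/2}.$$
By (7), the generating function is $(\Pi'Q_0)_{y,x}=\Pi^\gamma_{y,x}$. All self-pairings are nonzero, which completes the induction.

**Step 4: arcs inside walls.** Let $\gamma_n$ be the regular arc obtained from $\gamma$ by replacing each value $\gamma(\alpha_s)=0$ by $z^n$. Using a homogeneous basis, we regard the forms for $\gamma$ and $\gamma_n$ as forms on one filtered module $\Lambda$. They are congruent modulo $z^n$. Choose $n$ larger than:

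* all finite $n_s$;
* all exponents of $t$ in $\Pi^\gamma_{y,x}$;
* the valuations of all nonzero elementary divisors of the $\gamma$-pairings $F_d\times\Lambda\to O$.

Then $\Pi^{\gamma_n}=H_{S_\infty}(vt^n)\,\Pi^\gamma\equiv\Pi^\gamma\pmod{t^n}$. Take the basis for $\gamma_n$ from Step 3. Let $\mathcal B$ be the set of its vectors whose self-pairing has valuation less than $n$. The generating function of $\mathcal B$ is $\Pi^\gamma_{y,x}$.

From now on use the form for $\gamma$. Modulo $z^n$, the pairing $F_d\times\Lambda\to O$ has exactly $|\mathcal B\cap F_d|$ nonzero elementary divisors. By the choice of $n$, this number is its rank.

Apply Gram–Schmidt to $\mathcal B$ in order of increasing degree. Off-diagonal entries are divisible by $z^n$, while diagonal entries have smaller valuation. So the process is integral, and it changes the diagonal only by multiples of $z^n$.

From each remaining basis vector, of degree $d$ say, subtract its projection onto the span of $\mathcal B\cap F_d$. This is integral for the same reason. The rank count shows that, over $K$, the space $F_d$ is the direct sum of that span and $F_d\cap\mathrm{rad}$. So the corrected vector lies in the radical. We have obtained the required basis. ∎

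## 7. Proofs of Theorem B and the corollaries

**Theorem B, parts 2 and 3.** By Step 1 above, we may choose the basis of Theorem A so that each reduction $\bar b$ is homogeneous of degree $d(b)$. Since the basis is orthogonal,
$$J^i(B_x)=\operatorname{span}\{\bar b:\nu\langle b,b\rangle\ge i\}.\tag{9}$$
Each $J^i$ is a submodule, and every object is a sum of shifts of the $B_x$. So $J^i$ is graded, and part 3 follows from (9).

The layer $J^i/J^{i+1}$ carries Jantzen's nondegenerate invariant form $\langle\,,\rangle_i=z^{-i}\langle\,,\rangle\bmod z$. On each $B_x$, the vectors $\bar b$ with $\nu\langle b,b\rangle=i$ are an orthogonal basis of the layer. So distinct degrees are orthogonal.

Let $a:B_x\to B_{x'}$ have degree $e>0$. Let $f,g$ be vectors of the layer at $B_x,B_{x'}$, of degrees $d,d+e$. Then
$$\langle af,g\rangle_i=\langle f,a^*g\rangle_i=0,$$
because $a^*g$ has degree $d+2e\ne d$. Hence $af=0$. So all morphisms of positive degree between indecomposables kill the layer, and it is semisimple by (F2).

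**Theorem B, part 1.** Let $G^i(B_x)$ be the span of the ascending paths of weight at least $i$. For fixed $i$ and large $n$, replacing $\gamma$ by $\gamma_n$ changes neither $J^i$ nor $G^i$. So we may assume that $\gamma$ is regular.

By Proposition 6 and (5), a path $f$ of weight $i$ has $|f|^2\preccurlyeq z^i$. Write $f=\sum c_bb$ with $c_b\in O$. Then $|f|^2=\sum c_b^2|b|^2$, a sum of nonnegative terms. So $\nu\langle b,b\rangle\ge i$ whenever $c_b$ is a unit. By (9), $G^i\subset J^i$.

For equality we use induction on $x$, the case $x=y$ being clear. Let $x>y$, $k=\kappa(y,x)$ and $I=S_{k+1}$. Apply Corollary 8 to the auxiliary arc that sends $\alpha_s$ to $z$ for $s\in I$ and to $1$ otherwise. Passing to associated graded modules gives
$$\bar\Delta_y(B_x)=\bigoplus_{w\in C_y,\,j}\bar a_{w,j}\,\bar\Delta_y(B_w).$$
Here $w<x$, and $\bar a_{w,j}$ is a combination of ascending paths of length $e_{w,j}$ that acts injectively. By (F4), each step of these paths adds at least $k$ to the weight. Setting $J^i=J^0$ for $i<0$, the induction hypothesis gives
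$$\dim G^i(B_x)\ge\sum_{w,j}\dim J^{\,i-ke_{w,j}}(B_w).\tag{10}$$

The interval $[y,x]$ lies in one coset of $W_{S_k}$. On it we therefore have $Q_l=1$ for $l<k$, and $Q_k=H_I^{-1}H_S$. On $[y,w]$ with $w\in C_y$ we also have $Q_k=1$. With (7), this gives
$$\Pi^\gamma_{y,x}=\sum_{w,j}\Pi^\gamma_{y,w}\,(vt^k)^{e_{w,j}}.$$
By (9), the right side of (10) equals $\dim J^i(B_x)$. Hence $G^i=J^i$. ∎

**Corollary C.** Make $X\mapsto\Lambda_y(X)^\vee$ a covariant functor using the flip. The form is then a natural transformation $\Lambda_y\to\Lambda_y^\vee$. Its value on $\underline w$ is isomorphic to the direct sum over $x$ of $a_x$ copies of its value on $B_x$. Now apply Theorem A. ∎

**Corollary D.** The anti-spherical category is the quotient of $\mathcal D$ by the objects $B_w$ with $w$ not minimal in $W_Iw$. Libedinsky and Williamson [LW] prove that it has a double leaves basis over $R_I=R/(\alpha_s:s\in I)$, and that its indecomposables give the anti-spherical Kazhdan–Lusztig basis.

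Its cell module is therefore a quotient of $\Delta_y(B_x)\otimes_RR_I$, with the induced form. It is free of graded rank
$$n_{y,x}=\sum_{u\in W_I}(-v)^{\ell(u)}h_{uy,x}=(H_I^{-1}H_S)_{y,x}=\Pi^\gamma_{y,x}(v,1).$$
The first equality is Deodhar's formula, recalled in [LW, §2]. The second follows from $\sum_u(-v)^{\ell(u)}h_{u,w}=\delta_{1,w}$ for $w\in W_I$. The third holds because the product defining $\Pi^\gamma$ telescopes at $t=1$.

After specialization along $\gamma$, the kernel of the quotient map is a direct summand contained in the radical. By Theorem A it has the same rank as the radical, so the two coincide.

If $n_s=1$ for all $s\notin I$, then $\Pi^\gamma_{y,x}=n_{y,x}(vt)$. Hence $\nu\langle b,b\rangle=d(b)$ for every basis vector outside the radical. Positive units of $O$ are squares, so the basis can be normalized as stated. The last assertion follows from (9). ∎
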